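\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{de}[prop]{Definition}
\newtheorem{thm}{Theorem}[section]

\begin{document}
\title{\textbf{Generic divergence and non-locality of effective Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two classical expansions of effective Hamiltonians on a lattice with a large number $N$ of sites: the Gell-Mann--Low (or Schrieffer--Wolff) series of a degenerate system and the Magnus series of a driven one. For almost every translation invariant nearest neighbour interaction, both diverge in the thermodynamic limit. We find their exact order of growth in every dimension, and show that their radius of convergence in finite volume is of order $1/N$. Resummation does not help: there is no neighbourhood of zero coupling, or of zero period, in which exact local effective Hamiltonians exist uniformly in the volume. For site-dependent couplings we also prove the von Neumann--Wigner non-crossing rule. It gives the existence of the Gell-Mann--Low limit beyond perturbation theory, and shows that the small periods at which a generic kicked Ising model has a uniformly local Floquet Hamiltonian are nowhere dense.
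\end{abstract}

\section*{Introduction}

Brouder and Patras \cite{BP} used signed permutations to organize the expansion of the Gell-Mann--Low operator of a degenerate system, and put it in an exponential form modelled on the Magnus series, in the hope of faster convergence. The intended applications are to systems of many particles, and raise three analytic questions. Do such expansions converge when the system grows at fixed coupling? If not, are they at least the expansions of an exact local effective Hamiltonian? And do the two assumptions behind the adiabatic limit hold, namely the absence of level crossings and the invertibility of the Gell-Mann--Low denominator? We answer these questions for generic quantum spin systems.

What is known rigorously goes mostly in one direction. The terms of the series are linked, they grow at most factorially, and suitable truncations are very accurate \cite{BDL,KMS,ADHH}. Divergence is expected. It is attributed to intruder states in the degenerate problem \cite{SW}, and to heating and to a proliferation of avoided crossings in the driven one \cite{DR,HKK}. To our knowledge it has not been proved for generic local interactions. Nor has it been excluded that the exponentially small remainders of \cite{KMS,ADHH} could be removed by a better construction. A locality preserving unitary without a local generator is given in \cite{ZFFM}, but it is a Clifford automaton, far from the perturbative regime.

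The first section fixes the two problems. The second bounds the terms of both series from above by means of Lie series. The third produces special couplings for which these bounds are attained. The fourth shows that almost all couplings behave in the same way: the $n$-th root of the $n$-th term per site reaches the order $n/\log n$ in dimension one and the order $n$ in higher dimensions (Theorem~\ref{div}). The statement is about traces, so that it does not depend on which of the equivalent effective Hamiltonians is expanded.

The fifth section shows, by a reflection argument, that the mere existence of local effective Hamiltonians for real parameters forces the series to converge. This gives the non-existence result, Theorem~\ref{nonex}. The last two sections deal with site-dependent couplings. We prove the non-crossing rule, deduce the existence of the Gell-Mann--Low limit, and obtain non-existence of local Floquet Hamiltonians at periods which do not shrink with the volume.

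Two ideas are borrowed. The passage from one bad value of the parameters to almost all values, through an inequality for polynomials, is the method used by P\'erez-Marco for Birkhoff normal forms \cite{PM}. The rates $n/\log n$ and $n$, and their explanation by growing clusters, come from the study of nested commutators with a fixed Hamiltonian \cite{Bouch,Parker,AD,Cao}. Our results also have two limits. They concern almost every coupling and do not decide the case of a prescribed one, such as the Hubbard model. And non-existence refers to bounds that are uniform over finite volumes; we do not prove that a driven system heats up.

\section{Effective Hamiltonians on a lattice}\label{setting}

Let $\Lambda$ be a box in $\Z^d$ or a torus $(\Z/L\Z)^d$ with $L\ge3$, and let $N\geq2$ be its number of sites. Each site carries a copy of $\C^q$, $q\ge2$, with basis $\ket0,\dots,\ket{q-1}$. We write $\ket\emptyset$ for the product of the vectors $\ket0$, $\Tr$ for the trace, $\tr$ for the normalized trace, and $\var T=\tr T^2-(\tr T)^2$. Constants $c,C>0$ depend only on $d$ and $q$, unless a subscript indicates otherwise.

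A nearest neighbour Hamiltonian is a sum $\sum_ev_e$ over the bonds of $\Lambda$, where the \emph{coupling} $v_e$ is Hermitian, acts on the two sites of $e$, and has norm at most one. Until Section~\ref{secnc}, $\Lambda$ is a torus and $v_e$ depends only on the direction of $e$. The couplings then range over a convex body which does not depend on $L$. ``Almost every'' and ``probability'' refer to its normalized Lebesgue measure.

Locality is measured by the seminorm
$$\|T\|_*=\inf\ \max_{x\in\Lambda}\ \sum_{X\ni x}|X|\,\|T_X\|,$$
where the infimum is over all decompositions $T=\mathrm{const}+\sum_{X\neq\emptyset}T_X$ with $T_X$ supported in $X\subset\Lambda$. It is weaker than the exponentially weighted norms of \cite{ADHH}.

\medskip\noindent\emph{The degenerate problem.}
Fix $2\le p<q$. Let $\chi$ be the projection of $\C^q$ on the span of $\ket p,\dots,\ket{q-1}$, and let $H_0=\sum_x\chi_x$. The kernel of $H_0$ is the model space $(\C^p)^{\otimes\Lambda}$. We denote by $P$ the projection on it, and set $\tr_PT=p^{-N}\Tr(PT)$. Let $V$ be a nearest neighbour Hamiltonian, and let $U_\epsilon$ be the evolution from $t=-\infty$ to $t=0$ under $H_0+\lambda e^{\epsilon t}V$, in the interaction picture. The objects studied in \cite{BP} are
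\begin{equation}\label{GL}
U_{GL}=\lim_{\epsilon\to0}U_\epsilon P(PU_\epsilon P)^{-1},\qquad H_{\mathrm{eff}}=P(H_0+\lambda V)U_{GL}.
\end{equation}
For small $\lambda$, the eigenvalues of $H_{\mathrm{eff}}$ are the $p^N$ eigenvalues of $H_0+\lambda V$ that issue from $0$. The same holds for the effective Hamiltonians of Bloch, des Cloizeaux and Schrieffer--Wolff. All of them therefore have the same trace:
\begin{equation}\label{eser}
\frac1N\tr_PH_{\mathrm{eff}}=\sum_{n\ge1}e_{n,\Lambda}\lambda^n .
\end{equation}
In each of these schemes the $n$-th term has norm at least $N|e_{n,\Lambda}|$.

\medskip\noindent\emph{The periodic problem.}
Let $A$ and $B$ be nearest neighbour Hamiltonians, applied alternately for a time $\tau$, which we call the period. The evolution over one cycle and its Magnus series are
\begin{equation}\label{mser}
U(\tau)=e^{-i\tau B}e^{-i\tau A},\qquad K(\tau)=i\log U(\tau)=\sum_{n\ge1}K_n\tau^n .
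\end{equation}
The effective, or Floquet, Hamiltonian is $K(\tau)/\tau$. We set
$$\frac1N\var K(\tau)=\sum_{n\ge2}f_{n,\Lambda}\tau^n,\qquad \beta_{n,\Lambda}=\Big(\frac1N\var K_n\Big)^{1/2}.$$
The first series is unchanged if $K(\tau)$ is replaced by a conjugate. Both $e_{n,\Lambda}$ and $f_{n,\Lambda}$ are real homogeneous polynomials of degree $n$ in the couplings.

The standard example of a periodic problem is the \emph{kicked Ising model}, where $q=2$ and
\begin{equation}\label{KI}
A=\sum_{e=\{x,y\}}J_e\sigma^3_x\sigma^3_y+\sum_xh_x\sigma_x^3,\qquad B=\sum_xg_x\sigma^1_x .
\end{equation}
Its couplings are the numbers $J_e,h_x,g_x\in[-1,1]$, and until Section~\ref{secnc} they are three constants $J,h,g$. This family has measure zero among all pairs $(A,B)$, so it will be treated separately. Its bond terms are bounded by a constant instead of one, which affects only the constants.

\section{Lie series and linked clusters}

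Write $V=\sum_{k=-2}^2V_k$ with $[H_0,V_k]=kV_k$. Each $V_k$ is a sum of bond terms of norm at most one. Both expansions are specializations of universal Lie series.

\begin{lem}\label{lie}
There are homogeneous Lie polynomials $\mathsf K_n$ and $\mathsf D_n$ of degree $n$, whose coefficients in the basis of words have absolute sum at most $C^n$, such that
$$K_n=\mathsf K_n(A,B),\qquad Ne_{n,\Lambda}=\tr_PD_n,\quad\text{where } D_n=\mathsf D_n(V_{-2},\dots,V_2).$$
\end{lem}

We work in the Banach algebra of noncommutative series $\sum c_ww$ with norm $\sum|c_w|\rho^{|w|}$, for a small $\rho>0$. The Baker--Campbell--Hausdorff series converges in this algebra, which gives $\mathsf K_n$.

For $\mathsf D_n$, take letters $x_{-2},\dots,x_2$ and put $x=\sum x_k$. Let $\partial$ be the derivation with $\partial x_k=kx_k$. It multiplies each word by an integer, its weight. Let $\Pi$ delete the words of weight zero. If $T=\Pi T$, then $S=\partial^{-1}T$ satisfies $\|S\|\le\|T\|$. Put
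$$\Phi(T)=e^{\ad_S}x-\frac{e^{\ad_S}-1}{\ad_S}\,T .$$
On the ball $\|T\|\le10\rho$, the map $T\mapsto\Pi(T+\Phi(T))$ has Lipschitz constant $O(\rho)$, sends $0$ to $\Pi x$, and preserves Lie series. At its fixed point, $\mathsf D=\Phi(T)$ is a Lie series of weight zero and finite norm. Under the substitution $x_k=\lambda V_k$ the derivation becomes $\ad_{H_0}$, so that for small $\lambda$
$$e^S(H_0+\lambda V)e^{-S}=H_0+\sum_nD_n\lambda^n,\qquad[H_0,D_n]=0 .$$
Taking the trace over the model space completes the proof. \qed

\medskip
Define the increasing sequence
$$r_n=\frac n{\log(n+1)}\quad\text{if }d=1,\qquad r_n=n\quad\text{if }d\ge2 .$$

\begin{prop}\label{upper}
The operators $D_n$ and $K_n$ are sums of terms supported in connected sets of at most $n+1$ sites. For $L>2n$, the numbers $e_{n,\Lambda},f_{n,\Lambda},\beta_{n,\Lambda}$ have values $e_n,f_n,\beta_n$ which do not depend on $L$, and
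$$\|D_n\|_*,\ \|K_n\|_*,\ |e_n|,\ |f_n|,\ \beta_n\ \le\ (Cr_n)^n .$$
On every torus, the series \eqref{eser} and \eqref{mser} have radius of convergence at least $c/N$.
\end{prop}

The last assertion follows from Lemma~\ref{lie}, since the operators substituted for the letters have norm at most $CN$. For the others, recall the Dynkin--Specht--Wever theorem \cite{Reu}: a Lie polynomial $\sum c_ww$ of degree $n$ equals $\frac1n\sum c_w[w_1,[w_2,\dots,w_n]]$. Expand each letter into bond terms. A nested commutator vanishes unless each bond, read from the inside, touches one of the preceding bonds. This gives the statement on supports.

Once the innermost bond is fixed, there are at most $(2dn)^n$ admissible sequences of bonds. If $d=1$, the number of those that use $k$ distinct bonds is $2^{k-1}S(n,k)\le(2e)^kk^{n-k}$, where $S(n,k)\le k^n/k!$ is the Stirling number of the second kind. We have $k^{n-k}\le r_n^n$. This is clear for $k\le r_n$. For $k=tr_n$ with $t>1$, the inequality $r_n\ge\sqrt{n+1}$ gives $k^k\ge e^{tn/2}\ge t^n$. The bounds on $\|D_n\|_*$, $\|K_n\|_*$ and $e_n$ follow.

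Operators with disjoint supports are uncorrelated under $\tr$. Hence $\beta_n\le\|K_n\|_*$, and only connected clusters contribute to the three numbers, which therefore do not depend on $L$. Finally, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|f_n|\le\sum_{0<m<n}\beta_m\beta_{n-m},
\end{equation}
which gives the remaining bound. \qed

\section{Growing clusters}

We now look for couplings that saturate these bounds. They may depend on $n$. We may even use complex couplings along the way, thanks to Bernstein's inequality: a polynomial $f$ of degree at most $n$ satisfies
\begin{equation}\label{bern}
\max_{z\in\C,\,|z|\le1}|f(z)|\le3^n\max_{-1\le t\le1}|f(t)| .
\end{equation}
By Cauchy's formula, the right-hand side also bounds every coefficient of $f$.

For a finite set of sites $X\ni0$, let $\omega(X)$ be the number of orderings of $X$ which start at $0$ and in which every other site is adjacent to an earlier one. The following lemma is a variant of a result of Bouch \cite{Bouch}.

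\begin{lem}\label{square}
If $X=\{0,\dots,2^j-1\}^2$ and $k=4^j$, then $\omega(X)\ge2^{-9k}k!$.
\end{lem}

Call level of $x$ the largest $\ell(x)\le j$ such that $2^{\ell(x)}$ divides one of the coordinates of $x$. Let $s(x)$ be the least number of steps needed to go from $x$, through sites of level at least $\ell(x)$, to a site of higher level, or to the origin if $\ell(x)=j$. Walking along a coordinate line shows that $s(x)<2^{\ell(x)+1}$. Define the rank of $x$ as $2^{\ell(x)+2}-s(x)$. Every site other than the origin has a neighbour of higher rank. So all orderings by nonincreasing rank are admissible.

Let $k_R$ be the number of sites of rank $R$. The numbers $p_R=1/(R(R+1))$, $R\geq1$, sum to one, so the multinomial formula gives
$$\omega(X)\ge\prod_Rk_R!\ge k!\prod_Rp_R^{k_R}\ge k!\prod_{x\in X}2^{-2\ell(x)-5}.$$
At most $2k2^{-\ell}$ sites have level at least $\ell$. Thus $\sum_x\ell(x)\le2k$, and the bound follows. \qed

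\medskip
The next lemma converts a large matrix element into a large trace. To treat both problems at once, we put $p=q$ and $P=1$ in the periodic one.

\begin{lem}\label{extract}
Let $L>2n$, and let $T$ be a translation invariant sum of terms supported in connected sets of at most $n+1$ sites. For every product basis vector $\ket\xi\ne\ket\emptyset$,
$$|\bra\xi T\ket\emptyset|^2\le\frac{C^n}N\big(\tr_P(T^*T)-|\tr_PT|^2\big).$$
\end{lem}

Choose a basis of $\mathrm{Hom}(\C^p,\C^q)$ that contains the inclusion and is orthonormal for $p^{-1}\Tr(a^*b)$. Expand $TP$ in tensor products of basis elements. The support of such a product is the set of sites whose factor is not the inclusion. A product contributes to $\bra\xi T\ket\emptyset$ only if its support contains all the sites where $\xi\neq0$ and lies in a connected set of at most $n+1$ sites. There are at most $C^n$ such products, each of norm at most $C^n$. So one of their coefficients has modulus at least $C^{-n}|\bra\xi T\ket\emptyset|$. The $N$ distinct translates of this product have the same coefficient, and Parseval's identity gives the result. \qed

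\begin{prop}\label{lower}
For even $n\ge4$, the maxima of $|e_n|$ and $|f_n|$ over the couplings are at least $(cr_n)^n$. On a fixed torus, the maxima of $|e_{n,\Lambda}|$ and $|f_{n,\Lambda}|$ are at least $(cN)^n$ for all large even $n$.
\end{prop}

By homogeneity we may use couplings bounded by a constant, and one-site terms may be absorbed in the bond terms. Let $\ket*$ be $\ket p$ in the degenerate problem and $\ket1$ in the periodic one. Put $n=2m+2$ and
$$B=\sum_x\big(\ket*\bra0+\ket0\bra*\big)_x,\qquad T=\ad_A^m(B),$$
where $A$ is a nearest neighbour Hamiltonian to be chosen. We first relate $T$ to the two series.

In the degenerate problem, assume that $[A,H_0]=0$ and take $V=A+\eta B$. Use a common eigenbasis of $A$ and $H_0$, and denote by $A_a$ the eigenvalues of $A$. The operator $B$ maps the model space into the eigenspace $H_0=1$. By second order perturbation theory, the coefficient of $\eta^2$ in $\Tr H_{\mathrm{eff}}$ is
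$$-\lambda^2\sum_{a:\,H_0=0}\ \sum_{b:\,H_0=1}\frac{|B_{ba}|^2}{1+\lambda(A_b-A_a)} .$$
The coefficient of $\eta^2$ in $e_{n,\Lambda}$ is therefore $-\tr_P(T^*T)/N$.

In the periodic problem, take the pair $(A,\eta B)$. Differentiating $e^{-iK}=U(\tau)$ gives $\partial_\eta K=\tau\psi(\ad_K)B$, where
$$\psi(z)=\frac{iz}{1-e^{-iz}}=1+\frac{iz}2-2\sum_{l\ge1}\zeta(2l)\Big(\frac z{2\pi}\Big)^{2l}.$$
Hence $\partial_\eta\tr K^2=2\tau\tr(KB)$, and the coefficient of $\eta^2$ in $\tr K^2$ is $\tau^2\tr(B\,\psi(\tau\ad_A)B)$. Since $\tr K$ is linear in $\tau$, the coefficient of $\eta^2$ in $f_{n,\Lambda}$ is $-2\zeta(2m)(2\pi)^{-2m}\tr(T^*T)/N$.

By \eqref{bern}, it suffices in both cases to bound $\tr_P(T^*T)/N$ from below. Let $o=1-\ket0\bra0$, and consider the non-Hermitian operator
$$A^\circ=\sum_xo_x+\sum_{(x,y)\text{ adjacent}}o_x\,(\ket1\bra0)_y .$$
It has nonnegative entries and annihilates $\ket\emptyset$. In the degenerate problem it commutes with $H_0$. Let $X\ni0$ be a connected set of $k\le m+1$ sites. Let $\xi$ be equal to $*$ at the origin, to $1$ on the rest of $X$, and to $0$ elsewhere. Keeping only the histories which first grow $X$ from the origin and then stay there, we get
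\begin{equation}\label{hist}
\bra\xi\ad^m_{A^\circ}(B)\ket\emptyset=\bra\xi(A^\circ)^mB\ket\emptyset\ge k^{m+1-k}\,\omega(X).
\end{equation}
Write $A^\circ=A'+iA''$ with $A',A''$ Hermitian. By \eqref{bern} there is $t\in[-1,1]$ such that, for $A=A'+tA''$, the number $|\bra\xi T\ket\emptyset|$ is at least $3^{-m}$ times the right-hand side of \eqref{hist}.

If $d=1$, take an interval of $k=\lceil r_m\rceil$ sites. Then $k^{k-1}\le(m+1)^{r_m}=e^m$, so that \eqref{hist} is at least $(r_m/e)^m$. If $d\ge2$, take the square of Lemma~\ref{square} with $(m+1)/4<k\le m+1$. Then \eqref{hist} is at least $(cm)^m$. Lemma~\ref{extract} gives the first assertion. For the second, take $X=\Lambda$ and use $\tr_P(T^*T)\ge q^{-N}|\bra\xi T\ket\emptyset|^2$. \qed

\medskip
The kicked Ising family does not contain these examples, and we locate a pole instead.

\begin{prop}\label{lowerKI}
For the kicked Ising model, with maxima taken over $(J,h,g)\in[-1,1]^3$,
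$$\limsup_n\,(\max\beta_n)^{1/n}=\infty,\qquad\limsup_n\,(\max\beta_{n,\Lambda})^{1/n}\ge cN .$$
\end{prop}

For a set of sites $S$, let $\ket S$ be the configuration equal to $1$ exactly on $S$, and let $\partial S$ be the set of bonds leaving $S$. For the first assertion, let $X$ be a straight segment of $k$ sites, and compute each $K_n$ on a large enough torus. For the second, let $X=\Lambda$ and $k=N$. In both cases
\begin{equation}\label{iso}
|X|\,|\partial S|>|S|\,|\partial X|\qquad\text{for }\emptyset\ne S\subsetneq X,
\end{equation}
because a subset of a segment with $l$ components has $|\partial S|=2(d-1)|S|+2l$.

Suppose that the upper limit in question is less than $R$. Apply Lemma~\ref{extract} in the first case and the equivalence of norms in the second, and then \eqref{bern} in each variable. It follows that $\sum_n\bra XK_n\ket\emptyset$ is holomorphic in $(J,h,g)$ on a polydisc of radius $c/R$. Let $F(J,h)$ be the coefficient of $(-ig)^k$ in this function. It suffices to show that $F$ is not holomorphic at $(0,-\pi/k)$, since then $R\ge ck/\pi$.

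In $F$, each spin of $X$ is flipped once and no other spin is flipped. So we may replace $B$ by $g\sum_{x\in X}(\ket1\bra0)_x$. Subtract from $A$ its value on $\ket\emptyset$. Its value on $\ket S$ becomes $E(S)=-2h|S|-2J|\partial S|$. Then $U(1)$ is triangular, with entries $(-ig)^{|S'\setminus S|}w(S)$ for $S\subset S'\subset X$, where $w=e^{-iE}$. The divided difference formula for a function of a triangular matrix \cite[Chap.~4]{Hig} gives
$$F=\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_l=X}w(S_0)\cdots w(S_{l-1})\sum_{a=0}^l\frac{E(S_a)}{\prod_{b\ne a}(w(S_a)-w(S_b))},$$
which is meromorphic on $\C^2$.

Consider the complex line $E(X)=2\pi$, parametrized by $J=kz$, $h=-\pi/k-|\partial X|z$. At $z=0$ we have $w(S)=e^{-2\pi i|S|/k}$. Hence the only factor of a denominator that vanishes identically on the line is $\pm(w(X)-w(\emptyset))$. On the line, therefore,
$$(w(X)-1)F=2\pi\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_l=X}\ \prod_{0<a<l}\frac{w(S_a)}{1-w(S_a)} .$$
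By \eqref{iso}, all the $w(S_a)$ in this product tend to $0$ as $z\to i\infty$, and the right-hand side tends to $2\pi$. It would vanish identically if $F$ were holomorphic at a point of the line. \qed

\section{Divergence of the expansions}

\begin{thm}\label{div}
In every dimension, for almost every translation invariant degenerate problem,
$$0<\limsup_{n\to\infty}\frac{|e_n|^{1/n}}{r_n}<\infty .$$
For almost every translation invariant periodic problem, the same holds for $f_n$ and for $\beta_n$. For the kicked Ising model, $\limsup\beta_n^{1/n}=\infty$ for almost every $(J,h,g)$.
\end{thm}

In particular all these series have zero radius of convergence in the thermodynamic limit. In the first two cases, the bounds of Proposition~\ref{upper} are optimal up to the value of $C$, and no conjugation of the effective Hamiltonian can improve them.

\begin{thm}\label{radius}
Let $\rho_\Lambda$ be the radius of convergence of \eqref{eser}, or of \eqref{mser}, on a torus. For each of the three families, $\rho_\Lambda\ge c/N$ for all couplings, and for every $s>0$ the probability that $\rho_\Lambda\ge s/N$ is at most $C/s$.
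\end{thm}

Both theorems rest on the Remez inequality of Brudnyi and Ganzburg \cite{BG}. It states that if $f$ is a real polynomial of degree at most $n$ on a convex body of $\R^\nu$, and $E$ is a subset of probability $\theta>0$, then $\max|f|\le(4\nu/\theta)^n\sup_E|f|$.

Let $\varphi_n$ be real polynomials of degree at most $n$ in the couplings, with $\max|\varphi_n|\ge R_n^n$ for infinitely many $n$. For these $n$, the event $|\varphi_n|\le(\epsilon R_n)^n$ has probability at most $4\nu\epsilon$. By Fatou's lemma,
\begin{equation}\label{remez}
\mathrm{Prob}\Big(\limsup_n|\varphi_n|^{1/n}/R_n<\epsilon\Big)\le4\nu\epsilon .
\end{equation}
Here $\nu$ depends neither on $n$ nor on $L$, thanks to translation invariance.

Apply \eqref{remez} to $e_n$ and $f_n$, with $R_n=cr_n$ as in Proposition~\ref{lower}, and let $\epsilon\to0$. This gives their lower bounds in Theorem~\ref{div}. The upper bounds are in Proposition~\ref{upper}. If $\beta_n^{1/n}=o(r_n)$, then for every $\epsilon$ we have $\beta_m\le C_\epsilon(\epsilon r_m)^m$, and \eqref{CS} gives $|f_n|^{1/n}=o(r_n)$. So this too happens with probability zero. For the kicked Ising model, apply \eqref{remez} to $\varphi_{2n}=\beta_n^2$, with $R_n$ an arbitrarily large constant, as Proposition~\ref{lowerKI} allows.

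Theorem~\ref{radius} is obtained in the same way from $e_{n,\Lambda}$, $f_{n,\Lambda}$ and $\beta_{n,\Lambda}^2$, with $R_n=cN$. We use here that the series of $\var K(\tau)$ converges on every open disc on which \eqref{mser} does. \qed

\section{Locality implies convergence}

A divergent series may still be the asymptotic expansion of a well-behaved object. We exclude this under weak requirements on that object. No continuity in the parameter is assumed.

\begin{de}
Let $M\ge1$. A real number $\lambda$ is \emph{$M$-regular} on $\Lambda$ if there is a unitary $Y$ such that $YPY^*$ commutes with $H_0+\lambda V$ and
$$\|YOY^*-O\|\le M|\lambda|\,\|O\|\quad\text{for every one-site operator }O.$$
A period $\tau>0$ is \emph{$M$-regular} on $\Lambda$ if $U(\tau)=e^{-i\tau F}$ for some Hermitian $F$ with $\|F\|_*\le M$.
\end{de}

In the first case $PY^*(H_0+\lambda V)YP$ is an exact effective Hamiltonian. Any exact Schrieffer--Wolff transformation $Y=e^S$ with $\|S\|_*\le M|\lambda|/2$ qualifies.

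\begin{thm}\label{nonex}
Fix $M$ and $\lambda_0>0$. For translation invariant couplings, the probability that all $\lambda\in[-\lambda_0,\lambda_0]$ are $M$-regular on the torus of side $L$ tends to zero as $L\to\infty$. Consequently, for almost every choice of couplings, there is no pair $(M,\lambda_0)$ for which this holds on all large tori. The same statements are true of the periods $\tau\in(0,\tau_0]$, both for the general periodic problem and for the kicked Ising model.
\end{thm}

The second statement follows from the first by Fatou's lemma. The first follows from Theorem~\ref{radius} and the next proposition, by letting $L\to\infty$ and then $s\to\infty$.

\begin{prop}\label{refl}
For all $s$ and $M$ there is $N_0$ such that the following holds when $N\ge N_0$. If all $|\lambda|\le s/N$, respectively all $0<\tau\le s/N$, are $M$-regular, then $\rho_\Lambda\ge s/2N$.
\end{prop}

We first record a property of regular periods, which does not use translation invariance.

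\begin{lem}\label{close}
If $\tau$ is $M$-regular, then after adding a multiple of $2\pi/\tau$ to $F$ we have $\|F-A-B\|\le C_M\tau N$.
\end{lem}

Let $u$ be a one-site unitary. The definition of the seminorm gives $\|[F,[F,u]]\|\le4M^2$. Expanding $U(\tau)^{-1}uU(\tau)$ to first order in two ways, we get $\|[F-A-B,u]\|\le C_M\tau$. Averaging over the unitary group of each site in turn gives $\|F-A-B-a\|\le C_M\tau N$ for a real constant $a$. Since $\|U(\tau)-e^{-i\tau(A+B)}\|\le C\tau^2N$, we also have $|e^{-i\tau a}-1|\le C_M\tau^2N$, which proves the lemma. \qed

\medskip
We turn to Proposition~\ref{refl}. Constants in $O(\cdot)$ may now depend on $s$ and $M$.

\medskip\noindent\emph{The periodic problem.}
For every real $|t|\le s/N$ we have $U(t)=e^{-itF_t}$, with $F_t$ Hermitian and $F_t=A+B+O(1)$. For $t>0$ this is Lemma~\ref{close}. For the other values take $F_0=A+B$ and $F_{-t}=e^{itB}F_te^{-itB}$.

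On the disc $|\tau|\le s/N$, all the exponentials involved are $O(1)$, and
$$iU'(\tau)=(B+e^{-i\tau B}Ae^{i\tau B})U(\tau)=(A+B+O(1))U(\tau),$$
because $\|[A,B]\|=O(N)$. Let $\tau=t+i\delta$ lie in this disc, with $\delta>0$. Duhamel's formula along the segment from $t$ to $\tau$ gives
$$U(\tau)=e^{-i\tau F_t}+O(\delta).$$
The matrix $e^{-i\tau F_t}$ is normal. Its eigenvalues lie on the spiral $\Gamma_\tau=\{e^{-i\tau y}:y\in\R\}$, and their inverses are $O(1)$.

These eigenvalues are far from the opposite spiral $-\Gamma_\tau$. Indeed, for real $y$ we have $|1+e^{-i\tau y}|\ge\delta N/2s$: if the left-hand side is less than $1/2$, then $|ty|\ge1$, so $|y|\ge N/s$ and $|1-e^{\delta y}|\ge\delta N/2s$. Since $\delta N$ is much larger than $\delta$, the spectrum of $U(\tau)$ avoids $-\Gamma_\tau\cup\{0\}$ when $N$ is large.

On the complement of this curve, take the branch of the logarithm with values in the strip $\{-i\tau y+i\theta:y\in\R,\ |\theta|<\pi\}$. Near a given point it is locally independent of $\tau$. So $i\log U(\tau)$ is holomorphic on the upper half of the disc. For small imaginary $\tau$ it is the sum $K(\tau)$ of the Magnus series.

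Near a real point, Rellich's theorem for normal families \cite[Chap.~II]{Kato} gives $U(\tau)=\sum_ae^{-i\phi_a(\tau)}\Pi_a(\tau)$. Here $\phi_a$ and $\Pi_a$ are holomorphic, and are respectively real and Hermitian on the real axis. Just above that point, $K=\sum_a(\phi_a+2\pi n_a)\Pi_a$ with constant integers $n_a$. Hence $K$ has continuous Hermitian boundary values. By Schwarz reflection it is holomorphic on the whole disc.

\medskip\noindent\emph{The degenerate problem.}
Put $\mu=1/\lambda$ and $S=\sum_{k\ne0}V_k/k$. Then $S^*=-S$ and $[S,H_0]=V_0-V$. Therefore
$$G(\mu):=e^{S/\mu}(\mu H_0+V)e^{-S/\mu}=\mu H_0+V_0+R(\mu),$$
where $R(\mu)=O(1)$ for $|\mu|\ge N/2s$, because $S$, $[S,V]$ and $[S,V_0]$ are $O(N)$. By Cauchy's estimate, $R'(\mu)=O(1/N)$ for $|\mu|\ge N/s$.

Let $t$ be real with $|t|\ge N/s$, and let $Y$ be a unitary attached to $\lambda=1/t$. Conjugation by $W=e^{S/t}Y$ moves one-site operators of norm one by $O(1/N)$, and $Q=WPW^*$ commutes with $G(t)$. We have $W^*V_0W-V_0=O(1)$ and $[V_0,P]=0$. Thus $[V_0,Q]=O(1)$, and hence $[H_0,Q]=O(1/N)$. Moreover $\chi_xQ=O(1/N)$, so $QH_0Q=O(1/N)$. Altogether $H_0Q=O(1/N)$. As $1-P\le H_0$ and the ranks of $P$ and $Q$ agree, also $P-Q=O(1/N)$. For large $N$ the operator $H_1=(1-Q)H_0(1-Q)$ therefore satisfies $H_1\ge\frac34(1-Q)$, and for all $\delta>0$
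\begin{equation}\label{split}
G(t+i\delta)=G(t)+i\delta H_1+O(\delta/N).
\end{equation}

The operator $G(t)+i\delta H_1$ commutes with $Q$. It is Hermitian on the range of $Q$, and its imaginary part is at least $3\delta/4$ on the orthogonal complement. So its resolvent is bounded by $4/\delta$ on the line $\im E=\delta/2$. The remainder in \eqref{split} cannot move an eigenvalue across this line. Thus $G(t+i\delta)$ has exactly $p^N$ eigenvalues below the line and none on it. The same holds if $|t|<N/s\le\delta$, because then $G(t+i\delta)=(tH_0+V_0)+i\delta H_0+O(\delta/N)$ and we can use $P$ in place of $Q$.

The sum $\Sigma(\mu)$ of these $p^N$ eigenvalues is therefore holomorphic for $|\mu|>2N/s$, $\im\mu>0$. They are eigenvalues of $\mu H_0+V$, so their imaginary parts lie in $[0,\delta/2]$. Hence $\im\Sigma$ tends to zero at the real axis, and by reflection $\Sigma$ is holomorphic for $|\mu|>2N/s$. For large imaginary $\mu$ it equals $p^NN\sum_ne_{n,\Lambda}\mu^{1-n}$. This proves Proposition~\ref{refl}, and with it Theorem~\ref{nonex}. \qed

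\section{The non-crossing rule}\label{secnc}

From now on the couplings vary independently from bond to bond and from site to site. Von Neumann and Wigner \cite{vNW} showed that levels do not cross along a generic path of Hermitian matrices. Their count of parameters does not apply to local Hamiltonians, which depend on $O(N)$ parameters only. Generic simplicity of the spectrum is known for spin chains, see e.g.\ \cite{KLW}, but it does not exclude crossings along a path.

\begin{thm}\label{nc}
(i) On any box or torus, for almost every $V$, the spectrum of $H_0+\lambda V$ is simple for all real $\lambda\ne0$.

(ii) Suppose that $\Lambda$ has a Hamiltonian cycle, as tori and $2\times k$ rectangles do. For almost every kicked Ising model \eqref{KI}, the spectrum of $U(\tau)$ is simple for all $0<\tau\le1$.
\end{thm}

We show that multiple eigenvalues occur in codimension at least two. The parameters are made complex for this purpose. A matrix is \emph{derogatory} if it has an eigenspace of dimension at least two. This is a Zariski closed condition, and for normal matrices it means that there is a multiple eigenvalue. A \emph{crossing hypersurface} of a holomorphic family of matrices is a hypersurface of parameters on which the matrix is derogatory.

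\begin{lem}\label{double}
Let $M(\theta)$ be a holomorphic family such that $M(\theta_0)$ is diagonalizable, with eigenvalues of multiplicity at most two. Suppose that for each double eigenvalue, there are two directional derivatives of $M$ at $\theta_0$ whose compressions to the eigenspace are linearly independent modulo scalars. Then no crossing hypersurface passes through $\theta_0$.
\end{lem}

Riesz projections attach to each double eigenvalue a holomorphic $2\times2$ matrix, which is scalar at $\theta_0$ and whose derivatives there are the compressions. Near $\theta_0$, the matrix $M(\theta)$ is derogatory only if one of these matrices is scalar. By hypothesis each such condition confines $\theta$ to a submanifold of codimension two. \qed

\medskip\noindent\emph{Proof of (i).}
Let $\mathcal V_l$ be the complex span of the one-site and bond operators of an open chain of $l$ sites. For $l=0$ the Hilbert space is $\C$ and all operators are scalars. Matrix elements $O_{ij}$ are taken between left and right eigenvectors. We prove by induction:
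\begin{enumerate}
\item[(a)] The open set of those $M\in\mathcal V_l$ which have simple spectrum, and for which each pair $i,j$ admits an operator $O$ at the last site with $O_{ij}\ne0$, is not empty.
\item[(b)] $\mathcal V_l$ contains no crossing hypersurface.
\end{enumerate}
Both are trivial for $l=0$. For the inductive step consider $M_0=M'\otimes1+1\otimes b$, where $M'\in\mathcal V_{l-1}$ has eigenvalues $\alpha_i$ and $b$ is diagonal. Let $E_{st}=\ket s\bra t$.

For (a), take $M'$ as in (a) and $b$ such that the $\alpha_i+b_s$ are distinct. Given two eigenvectors $(i,s)$ and $(j,t)$, choose $u\ne s$ and an operator $O$ at site $l-1$ with $O_{ij}\ne0$. Perturb $M_0$ by $\epsilon\,O\otimes E_{su}$. The matrix element of $1\otimes E_{ut}$ between the two perturbed eigenvectors is
$$\frac{\epsilon\,O_{ij}}{\alpha_i+b_s-\alpha_j-b_u}+O(\epsilon^2).$$
We obtain finitely many holomorphic functions near $M_0$, none identically zero. At some point they are all nonzero, which gives (a).

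For (b), note that the derogatory matrices form a proper algebraic cone. So a crossing hypersurface would give a nonconstant homogeneous polynomial $F$ all of whose zeros are derogatory. Its restriction $F(M',b)$ to the matrices $M_0$ is nonzero and homogeneous of positive degree. If it does not depend on $b$, take the $b_s$ far apart. Then $M'$ is derogatory at every zero, contrary to the inductive hypothesis.

Otherwise, choose $M'$ as in (a) such that $F(M',\cdot)$ is not constant. Its zero set lies in the union of the hyperplanes $\alpha_i+b_s=\alpha_j+b_t$, $s\ne t$, and so contains one of them. Take $b$ on this hyperplane and on no other. Every multiple eigenvalue of $M_0$ is then double, with eigenvectors of the form $(i,s)$ and $(j,t)$. The compressions of $1\otimes E_{ss}$ and $O\otimes E_{st}$ are
$$\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&O_{ij}\\0&0\end{pmatrix}.$$
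This contradicts Lemma~\ref{double}, and (b) is proved.

A box or torus contains a path through all its sites, so its space of nearest neighbour operators contains $\mathcal V_N$. Restricting a homogeneous equation to $\mathcal V_N$ shows that the larger space has no crossing hypersurface either. Its Hermitian elements with a multiple eigenvalue therefore form a real algebraic set of codimension at least two. The operators $(M-H_0)/\lambda$, with $M$ in this set and $\lambda\neq0$, form a null set. \qed

\medskip\noindent\emph{Proof of (ii).}
Write $Z=\sigma^3$, and consider
$$M(\theta)=\Big(\bigotimes_x\gamma_x\Big)\prod_{e=\{x,y\}}\eta_e^{Z_xZ_y},\qquad\theta=(\gamma,\eta),\quad\gamma_x\in GL_2(\C),\ \eta_e\in\C^*.$$
We first prove the analogue of (a): on an open chain there is $\theta$ for which the spectrum is simple and all the matrix elements of $Z$ at the last site are nonzero.

Choose the eigenbasis of $\gamma_l$ so that the four entries $Z_{st}$ are nonzero, and let $c_s$ be its eigenvalues. This settles $l=1$. For $l>1$ we have $M=(M'\otimes\gamma_l)e^{\epsilon Z'\otimes Z}$, where $Z'=Z_{l-1}$. Take $M'$ with the required property, and generic $c_s$. The matrix element of $1\otimes Z$ between $(i,s)$ and $(j,t)$ is nonzero at $\epsilon=0$ if $i=j$. If $i\ne j$, its derivative at $\epsilon=0$ is
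$$Z'_{ij}\sum_uZ_{su}Z_{ut}\big[\phi(c_u/c_s)-\phi(c_t/c_u)\big],\qquad\phi(z)=\frac{\alpha_i}{\alpha_i-\alpha_jz}.$$
Let $s'$ be the index other than $s$, and $z=c_{s'}/c_s$. The sum equals $Z_{ss'}Z_{s's}[\phi(z)-\phi(1/z)]$ if $t=s$, and $2Z_{ss}Z_{ss'}[\phi(1)-\phi(z)]$ if $t=s'$. Both are nonzero, and we conclude as before.

Now let $F(\theta)=0$ be an irreducible crossing hypersurface on $\Lambda$, with $F$ an irreducible polynomial. It is not invariant under left multiplication by $GL_2$ at every site, because generic diagonal $\gamma_x$ give a simple spectrum whatever $\eta$ is. Consider the matrices $\pi+z\pi'$, where $\pi,\pi'$ are complementary idempotents of rank one with $\pi Z\pi'\ne0$ and $\pi'Z\pi\neq0$. They generate a dense subgroup of $GL_2$. So there are a site $y$ and such a pair $\pi,\pi'$ for which the replacement of $\gamma_y$ by $(\pi+z\pi')\gamma_y$ does not preserve the hypersurface. After this replacement, $F$ becomes a polynomial $F(\theta,z)$ with at least two nonzero coefficients in $z$. It divides the discriminant $\Delta(\theta,z)$ of $(\pi+z\pi')_yM(\theta)$.

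Removing $y$ from the Hamiltonian cycle leaves a chain which ends at a neighbour $x$ of $y$. Let $\theta_0$ consist of the parameters just constructed on this chain, with $\gamma_y=1$ and $\eta_e=1$ on all other bonds. With $m=2^{N-1}$,
$$\Delta(\theta_0,z)=\mathrm{const}\cdot z^{m(m-1)}\prod_{i,j}(\alpha_i-z\alpha_j)^2,$$
where the constant is nonzero. The extreme exponents are $m^2-m$ and $3m^2-m$. For $\theta$ near $\theta_0$, the matrix $\pi_yM(\theta)$ has a semisimple zero eigenvalue of multiplicity $m$. So $m$ eigenvalues are $O(z)$ as $z\to0$, and $\Delta=O(z^{m^2-m})$. Symmetrically, $\Delta=O(z^{3m^2-m})$ as $z\to\infty$.

Hence the two extreme coefficients of $\Delta$ do not vanish at $\theta_0$, and neither do those of its factor $F$. So $F(\theta_0,z_0)=0$ for some $z_0\ne0$, and the hypersurface passes through $M'\otimes(\pi+z_0\pi')$. The multiple eigenvalues of this matrix are double, with $\alpha_i=z_0\alpha_j$. The derivative in $z$ has a compression which is diagonal and not scalar. The derivative in $\eta_{\{x,y\}}$ has a compression with off-diagonal entry $\alpha_iZ'_{ij}Z_{ss'}\ne0$. This contradicts Lemma~\ref{double}.

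Multiple eigenvalues therefore occur in real codimension at least two among the unitary parameters. Write
$$\eta_e=e^{-iJ_e},\qquad\gamma_x=e^{ia_x}e^{ib_xZ}e^{-ig_x\sigma^1}e^{-ih_xZ}e^{-ib_xZ}.$$
These are local coordinates wherever all $\sin2g_x\ne0$, and the multiplicities do not depend on $a_x,b_x$. So the codimension is also at least two in the variables $(J_e,h_x,g_x)$ with $0<|g_x|\le1$. The rays from the origin that meet such a set form a null set. \qed

\medskip
Part (i) justifies the adiabatic limit far outside the disc of convergence.

\begin{cor}
For almost every $V$, and for all real $\lambda$ outside a discrete set, the limit \eqref{GL} exists, and the eigenvalues of $H_{\mathrm{eff}}$ are the $p^N$ lowest eigenvalues of $H_0+\lambda V$.
\end{cor}

These eigenvalues are separated from the others for every real $\lambda$, including $\lambda=0$. Let $Q_\lambda$ be their spectral projection. The adiabatic theorem for a separated part of the spectrum, with exponential switching, states that $Q^\epsilon=U_\epsilon PU_\epsilon^*$ tends to $Q_\lambda$ \cite{NR,BPS}. The determinant of $PQ_\lambda P$ on the model space is real analytic and equals $1$ at $\lambda=0$, so its zeros are discrete. Away from them,
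$$U_\epsilon P(PU_\epsilon P)^{-1}=Q^\epsilon P(PQ^\epsilon P)^{-1}\longrightarrow Q_\lambda P(PQ_\lambda P)^{-1}.$$
The limit maps the model space onto the range of $Q_\lambda$, with inverse $P$. This gives the corollary. \qed

\section{Floquet Hamiltonians at a fixed period}

The irregular periods found in Theorem~\ref{nonex} shrink with the volume. The non-crossing rule produces them in every interval of small periods.

\begin{thm}\label{dense}
For all $M$ and $w>0$ there is $\tau_0>0$, independent of $\Lambda$, with the following property. Let $\Lambda$ have a Hamiltonian cycle. For almost every kicked Ising model with $\sum_x|g_x|\ge wN$, every closed interval of length $2\pi/(wN)$ contained in $(0,\tau_0]$ contains a period which is not $M$-regular.
\end{thm}

Along any sequence of such models with $N\to\infty$, the periods in $(0,\tau_0]$ which are $M$-regular in every volume thus form a closed nowhere dense set. The proof needs the uniqueness of a small local logarithm, which comes from the following lemma.

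\begin{lem}\label{gap}
Two consecutive eigenvalues of a Hermitian operator $T$ differ by at most $4\|T\|_*$.
\end{lem}

Let $R$ be the spectral projection below a gap of width $\delta>0$ between two eigenvalues. Let $\kappa$ be the maximum of $\|[R,u]\|$ over one-site unitaries $u$. It is positive, since $R$ is not scalar. Averaging $R$ over the unitary groups of the sites of $X$ changes it by at most $|X|\kappa$. So $\|[R,O]\|\le2|X|\kappa\|O\|$ for $O$ supported in $X$.

Let $u$ act at $x$, and let $T=\mathrm{const}+\sum T_X$. The usual bound for the Sylvester equation with spectra on two sides of a gap gives
$$\delta\|(1-R)uR\|\le\|(1-R)[T,u]R\|\le\sum_{X\ni x}\big\|[R,[T_X,u]]\big\|\le4\kappa\sum_{X\ni x}|X|\,\|T_X\| .$$
The same holds for $Ru(1-R)$, and $\|[R,u]\|$ is the larger of these two norms. Hence $\delta\kappa\le4\kappa\|T\|_*$. \qed

\medskip
To prove the theorem, take $\tau_0<\pi/4M$ and couplings as in Theorem~\ref{nc}(ii). Suppose that all the periods of a closed interval $I\subset(0,\tau_0]$ are $M$-regular. On $I$ we can write $U(\tau)=\sum_ae^{-i\phi_a(\tau)}\Pi_a(\tau)$, with analytic phases and analytic projections of rank one. As the spectrum is simple, every Hermitian logarithm has the form
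$$\tau F^{(n)}(\tau)=\sum_a(\phi_a(\tau)+2\pi n_a)\Pi_a(\tau),\qquad n_a\in\Z .$$
We identify two vectors $n$ if they differ by a constant vector. The closed sets $I_n=\{\tau\in I:\|F^{(n)}(\tau)\|_*\le M\}$ cover $I$. Only finitely many of them are nonempty, since the spectrum of $F$ has diameter at most $2N\|F\|_*$. They are disjoint: at a common point, $\tau(F^{(n)}-F^{(n')})$ would have a gap of at least $2\pi$ and a seminorm at most $2M\tau<\pi/2$, contrary to Lemma~\ref{gap}. By connectedness $I=I_n$ for a single $n$, which we absorb into the $\phi_a$. Write $F=F^{(n)}$.

The $\phi_a$ never meet, so the labels of the largest and of the smallest are constant on $I$. Let $W(\tau)$ be the difference of these two phases. From $iU'=BU+UA$ we get $\phi_a'=\Tr(\Pi_a(A+B))$. By Lemma~\ref{close}, $A+B$ differs from $F$ by a constant and an operator of norm at most $C_M\tau N$. The spectrum of $A+B$ has diameter at least $2\sum|g_x|$, as one sees by testing on products of eigenvectors of $\sigma^1$. Therefore
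$$W'(\tau)\ge2wN-4C_M\tau N\ge wN$$
if $\tau_0$ is small enough. If $I$ had length $2\pi/(wN)$, then $W$ would take a value in $2\pi\Z$, and $U(\tau)$ would have a multiple eigenvalue. This contradiction proves the theorem. \qed

\medskip
Finally, arbitrarily weak disorder removes the exceptional periods altogether. In the next statement each box carries the model \eqref{KI} formed with its own sites and bonds.

\begin{cor}
Let $d\ge2$ and $(J,h,g)\in(-1,1)^3$ with $g\ne0$. Let the couplings on $\Z^d$ be independent and uniformly distributed in three arbitrarily small intervals centred at $J$, $h$ and $g$. For every $M$ there is $\tau_1>0$ such that, almost surely, no period $\tau\in(0,\tau_1]$ is $M$-regular on all boxes.
\end{cor}

Take $w=|g|/2$ and $\tau_1=\tau_0/2$, and fix $\tau\le\tau_1$. On a long $2\times k$ rectangle, Theorem~\ref{dense} gives couplings $\theta$ close to $(J,h,g)$ and an irregular period $\tau'\ge\tau$ close to $\tau$. Then $\tau$ is irregular for the couplings $\theta\tau'/\tau$, which lie in the interior of the allowed range. By compactness, irregularity is an open condition on the couplings and the period together. So there are a neighbourhood of $\tau$ and a set of couplings of positive probability on whose product it holds. Almost surely, some translate of the rectangle has its couplings in this set. Countably many such neighbourhoods cover $(0,\tau_1]$, and the corollary is proved. \qed

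\end{document}
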